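\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\ls}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }

\title[From wrinkling to crumpling on a sphere]{From wrinkling to crumpling: the energy exponent of an elastic sheet on a soft sphere}
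\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat elastic disc of thickness $h$ lies on a spherical substrate of stiffness $h^{-\beta}$. Bella and Rom\'an found the order of the second term in the expansion of its minimal F\"oppl--von K\'arm\'an energy for $\frac23\le\beta\le2$, and conjectured that it is $h^{(2+\beta)/2}$ for smaller $\beta$. We determine the exponent in the whole remaining range. The conjectured exponent is correct exactly when $\beta\ge\frac25$. Below this threshold the second term is $h^{(4-\beta)/3+o(1)}$, and it is attained by narrow bundles of straight wrinkles interrupted by crumpled bands. The matching lower bound assumes no ansatz and no sign of the stress. It rests on a rigidity estimate which shows that the cost of bending a wrinkle along its crest grows at least like the cube root of the angle.
\end{abstract}
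\maketitle

\section{Introduction}
\subsection{The model}
A flat sheet placed on a sphere has too much material along its circles of latitude. If it is thin, it disposes of the surplus by wrinkling. In experiments on liquid drops, stronger confinement turns the smooth wrinkles into localized crumples \cite{King,Tim}. The leading term of the energy only fixes the amount and the mean wavelength of wrinkling. The choice between finer patterns is made at the next order.

We work with the model of Bella and Kohn \cite{BK} and Bella and Rom\'an \cite{BR}. The disc has radius $r_0$, the sphere has radius $R$, and $u$ and $\xi$ are the in-plane and out-of-plane displacements. The energy is
\begin{equation}\label{E}
E_h(u,\xi)=\int_0^{r_0}\!\!\fint_0^{2\pi}\Big[\big|e(u)+\tfrac12\nabla\xi\otimes\nabla\xi\big|^2+h^2\Big(\xi_{rr}^2+\frac{2\xi_{r\theta}^2}{r^2}+\frac{\xi_{\theta\theta}^2}{r^4}\Big)+\frac{\alpha_s}{h^\beta}\Big(\xi+\frac{r^2}{2R}\Big)^2\Big]d\theta\,r\,dr .
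\end{equation}
We average over the angle, as in the proofs of \cite{BR}. The admissible class $X$ consists of the pairs with $(u_r,u_\theta)\in W^{1,2}$ and $\xi\in W^{2,2}$ on $(0,r_0)\times\R/2\pi\mathbb Z$. The exponents $\beta=2$ and $\beta=1$ model an elastic and a liquid substrate.

Put $\tau=\alpha_s^{1/2}h^{(2-\beta)/2}$. Let $W_{\rm rel}(\eta)=\eta^2$ for $\eta\ge-2\tau$ and $W_{\rm rel}(\eta)=-4\tau(\tau+\eta)$ otherwise. The relaxed energy and the \emph{excess energy} are
\[
F_h^0=\min_{U(0)=0}\int_0^{r_0}\Big[\Big(U'+\frac{r^2}{2R^2}\Big)^2+W_{\rm rel}\Big(\frac Ur\Big)\Big]r\,dr,\qquad \mathcal X_h=\inf_XE_h-F_h^0 .
\]
Theorem 1.1 of \cite{BR} states that for $\beta\in(0,2]$ (with $\alpha_s<2^{-8}r_0^4R^{-4}$ if $\beta=2$) and small $h$,
\begin{equation}\label{BRbound}
c\,h^{\frac{6-\beta}4}\le\mathcal X_h\le C|\log h|^C\max\big\{h^{\frac{6-\beta}4},h^{\frac{2+\beta}2}\big\}.
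\end{equation}
The exponents agree only for $\beta\ge\frac23$. For $\beta<\frac23$, the lower bound is improved in \cite{BR} to $ch^{4/3}$ under a sign assumption on the radial stress, which still leaves a gap. At the end of that paper the authors conjecture that $h^{(2+\beta)/2}$ is the true order for $0\le\beta<\frac23$. This term is the energy due to the ``curvature-induced stiffness'' of \cite{Pa}: a wrinkle whose crest follows a curved surface has to stretch.

Let us recall some related work. Tobasco \cite{To21} identified the leading-order problem for shells of general shape. For a stretched flat annulus, where curvature plays no role, the excess energy has a $\Gamma$-limit \cite{Ma}. Patterns made of patches of parallel wrinkles were studied in \cite{Tov}, and scaling laws for axially compressed cylinders in \cite{To18}.

Our upper bound involves crumpling. Conti and Maggi \cite{CM} approximated short maps with energy $h^{5/3}$ by means of origami; see \cite{Viz} for the von K\'arm\'an model and \cite{Ve} for the lower bound for a single pinned ridge. Bounds of almost bending order for confined sheets have been announced very recently; see \cite{Conf} and the preprint \emph{An upper bound $h^{2-\varepsilon}$ for the energy of a crumpled elastic sheet} cited there. We claim no novelty for that exponent. We need a local version in which the amount of slack varies over many orders of magnitude, and we prove it in full (Proposition \ref{flex}). Its origami step adapts ideas of Burago and Zalgaller \cite{BZ}, in the Voronoi form presented in \cite{PY}.

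\subsection{Heuristic arguments}
The preferred wavelength is of order $\la\sim h^{(2+\beta)/4}$, and the leading energy is of order $\tau$. A wrinkle of height $\la$ that follows the sphere has strain $\la$ along its crest. This costs $\la^2\sim h^{(2+\beta)/2}$.

The sheet can avoid this strain by keeping its wrinkles straight on pieces of length $L$ and letting them turn by an angle $L$ between consecutive pieces. Suppose that the wrinkles are collected in radial bundles of width $d$ and angular spacing $\ell$. Their slope $M$ then satisfies $M^2=\ell/d$. At each turn a length $LM\la$ has to be absorbed. This can be done by crumpling a band of width $b$, where $M^2b^3/\la^2\sim LM\la$. If crumpling costs little more than bending, the excess energy divided by $\tau$ is
\[
\ell^2+\frac{\la^2}{d^2}+\frac{L^4}{M^2\la^2}+\frac bL .
\]
The four terms account for the crumpled gaps between the bundles, the modulation of the amplitude, the distance of the straight pieces from the sphere, and the bands. All four equal $\la^{2/3}$ when
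\[
\ell=\la^{1/3},\quad d=\la^{2/3},\quad L=\la^{7/12},\quad b=\la^{5/4}.
\]
This pattern beats smooth wrinkles when $\tau\la^{2/3}\ll\la^2$, that is, when $\beta<\frac25$. We prove that it can be realized and that no third mechanism does better.

\subsection{Main results}
Define
\[
e(\beta)=\frac{4-\beta}3\ \text{ on }[0,\tfrac25],\qquad e(\beta)=\frac{2+\beta}2\ \text{ on }[\tfrac25,\tfrac23],\qquad e(\beta)=\frac{6-\beta}4\ \text{ on }[\tfrac23,2].
\]

\begin{theorem}\label{main}
Let $0\le\beta<\frac23$ and $\ep>0$. There is $h_0=h_0(\ep,\beta,\alpha_s,r_0,R)>0$ such that for $0<h<h_0$,
\[
h^{e(\beta)+\ep}\le\inf_XE_h-\frac{\alpha_s^{1/2}r_0^4}{6R^2}\,h^{\frac{2-\beta}2}\le h^{e(\beta)-\ep}.
\]
\end{theorem}

The explicit relaxed minimizer given in \cite[Section 2.3]{BR} yields $F_h^0=\tau r_0^4/(6R^2)+O(\tau^2|\log h|)$ for $\beta<\frac23$, and the error is of lower order than $h^{e(\beta)}$. Together with \eqref{BRbound} we obtain the exponent for every substrate in the model.

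\begin{theorem}\label{all}
Let $\beta\in[0,2]$, with $\alpha_s<2^{-8}r_0^4R^{-4}$ if $\beta=2$. Then $\mathcal X_h=h^{e(\beta)+o(1)}$ as $h\to0$. In particular, the exponent conjectured in \cite{BR} is correct for $\frac25\le\beta<\frac23$ and incorrect for $0\le\beta<\frac25$.
\end{theorem}

\begin{remark}
For $\beta=0$ the curvature-induced stiffness is as large as that of the substrate, so for smooth wrinkles it changes the leading term of the energy. Theorem \ref{main} shows that it does not change the leading term of the infimum.
\end{remark}

\begin{remark}
We determine exponents, and leave open the factors of size $h^{o(1)}$. The results concern the functional \eqref{E}. The slopes in our construction are large, and we make no claim about geometrically nonlinear models.
\end{remark}

\section{Preliminaries}
\subsection{The energy}
From now on $0\le\beta<\frac23$. Rescaling lengths and displacements reduces the problem to $r_0=R=1$, at the price of constant factors in $h$, $\alpha_s$ and $E_h$. Set
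\[
\la=(h^{2+\beta}/\alpha_s)^{1/4},\qquad w=\xi+\frac{r^2}2,\qquad \sm=\la\frac{w_{\theta\theta}}{r^2}+\frac w\la,\qquad D=-e(u)-\frac12\nabla\xi\otimes\nabla\xi .
\]
Then $\tau=h^2/\la^2$, and $\la^2\ls\tau\le\la^{1+c}$ for some $c>0$. Moreover
\[
h^{e(\beta)}\sim\min\{\la^2,\tau\la^{2/3}\}.
\]
We call $D$ the \emph{defect}; it is positive where the sheet has slack. We write $\langle f\rangle=\int_0^1\fint f\,d\theta\,r\,dr$.

\begin{lemma}\label{ident}
Let $\varsigma(r)=2\tau(1-r)\min\{1,2r/\la\}$ and
\[
\mathcal Z=\Big\langle|D|^2+\tau\sm^2+\frac\varsigma rw_r^2+(\varsigma'+2\tau)\frac{w_\theta^2}{r^2}+h^2\Big(\xi_{rr}^2+\frac{2w_{r\theta}^2}{r^2}\Big)\Big\rangle .
\]
All terms are non-negative, and $\frac12\mathcal Z-C\tau^2|\log h|\le E_h-\frac\tau6\le2\mathcal Z+C\tau^2|\log h|$.
\end{lemma}

\begin{proof}
Let $\Sigma=\frac\varsigma re_r\otimes e_r+\varsigma'e_\theta\otimes e_\theta$. Since $\varsigma$ vanishes at $0$ and $1$, we have $\langle\Sigma:e(u)\rangle=0$. Hence
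\[
\langle|D|^2\rangle=\big\langle|D+\Sigma|^2-|\Sigma|^2+\tfrac\varsigma r(w_r-r)^2+\varsigma'w_\theta^2/r^2\big\rangle .
\]
The angular bending energy and the substrate energy add up to $\tau\langle\sm^2+2w_\theta^2/r^2\rangle$. We have $\varsigma'\ge-2\tau$, $\langle|\Sigma|^2\rangle\ls\tau^2|\log h|$ and $\langle\varsigma r\rangle=\tau/6+O(\tau\la^3)$. The remaining term is $-2\langle\varsigma w_r\rangle=2\langle w\operatorname{tr}\Sigma\rangle$. The angular means of $w$ and $\la\sm$ coincide, so this term is at most $\frac\tau2\langle\sm^2\rangle+C\la^2\tau^{-1}\langle|\Sigma|^2\rangle$ in absolute value.
\end{proof}

\subsection{Operations on deformations}
Let $S=(u,\xi)$. Its defect satisfies
\begin{equation}\label{gauss}
\det\nabla^2\xi=\partial_{yy}D_{xx}-2\partial_{xy}D_{xy}+\partial_{xx}D_{yy}.
\end{equation}
The defect is unchanged if we add an infinitesimal rigid motion to $u$, or replace $S$ by $(u-\xi b-\frac12(b\cdot x)b,\ \xi+b\cdot x+c)$. We call these operations \emph{changes of frame}. For an invertible matrix $A$, the pair $(A^Tu(A\,\cdot),\xi(A\,\cdot))$ has defect $A^TDA$.

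We write perturbations in the frame-independent form $S\oplus(v,\psi)=(u+v-\psi\nabla\xi,\ \xi+\psi)$. With $a^{\otimes2}=a\otimes a$, $\odot$ the symmetrized product and $\chi$ a cutoff function,
\begin{align}
D(S\oplus(v,\psi))&=D(S)-e(v)+\psi\nabla^2\xi-\tfrac12\nabla\psi^{\otimes2},\label{plus}\\
D(S\oplus(\chi v,\chi\psi))&=\chi D(S\oplus(v,\psi))+(1-\chi)D(S)+\tfrac12\chi(1-\chi)\nabla\psi^{\otimes2}\label{cut}\\
&\quad-\nabla\chi\odot(v+\chi\psi\nabla\psi)-\tfrac12\psi^2\nabla\chi^{\otimes2}.\notag
\end{align}

\section{Lower bound}
\subsection{Rigidity of a single wrinkle}
In this subsection the wavelength is $2\pi$ and the amplitude is $1$. An unstretched smooth wrinkle is developable, so its crest is straight. The next proposition makes this quantitative. The number $k$ is the curvature that the crest is supposed to follow, and the essential point is the third power of $\cE$.

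\begin{proposition}\label{rigid}
Fix a small $\gamma>0$ and let $\de=\la^\gamma$, with $\la$ small. Suppose that $\la\le\La^{-1}\le\cE\le\la^{1/10}$ and $k^2\La^5\ls\cE$. Let $(u,\xi)$ be smooth on $Q=(-\La,\La)\times(-2,2)$, put $\varrho=\xi_{yy}+\xi$, and assume
\[
|\xi-\cos y|\ls\de,\qquad\int_Q\varrho^2+\xi_x^2+\xi_{xx}^2+\xi_{xy}^2\ls\cE,\qquad\La^2\int_Q|D|^2\ls\cE^3 .
\]
Set $\cR=\La^{-3/2}\|\varrho+\frac k2x^2\|_{L^2(Q)}+\La^{1/2}\|D\|_{L^2(Q)}$. Then there is $s$ with $|s|\ls\de/\La$ such that
\begin{equation}\label{rig}
|k|\La+\int_{-\La/4}^{\La/4}\Big|\frac d{dx}\xi(x,y+sx)\Big|^2dx\ls\de^{-7}\Big(\cE^3+\cR+\frac{\cE^{7/5}}\La\Big)
\end{equation}
for all $y\in(-\frac14,\frac14)$ outside a set of measure $\frac1{100}$. The implicit constant may depend on $\gamma$.
\end{proposition}

\begin{proof}
\step1{Normalization and good lines}
Let $Q'=(-\frac\La4,\frac\La4)\times(-\frac14,\frac14)$. Fix an even $\chi\ge0$ in $C_c^\infty(-\frac\La4,\frac\La4)$ with $\int\chi=1$ and $|\chi^{(j)}|\ls\La^{-1-j}$. For $|s|\La=o(1)$,
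\[
\int_{Q'}\chi'(x)\,\xi(x,y+sx)\sin y=c\,s\,(1+o(1))+O(\de/\La)
\]
with $c>0$. So this integral vanishes for some $|s|\ls\de/\La$. We apply the corresponding shear. Since $s^2\La\le\cE$, the hypotheses persist for $|y|<1$, and now
\begin{equation}\label{tilt}
\int_{-1/4}^{1/4}c(y)\sin y\,dy=0,\qquad\text{where }c(y)=\int\chi\,\xi_x\,dx .
\end{equation}

Let $\cE^{1/2}\le\eta\le\eta_0$, where $\eta_0=\eta_0(\gamma)$ is small. Put
\[
\se=\cE/\eta,\qquad \mathcal S=\int_{Q'}\xi_x^2,\qquad\mathcal N=\de^{-7}\se^3+\de^{-1}\big(\cR+\sqrt{\mathcal S\cE}/\La\big).
\]
We claim that
\begin{equation}\label{claim}
|k|\La\ls\mathcal N,\qquad\int_{-\La/4}^{\La/4}\xi_x^2\,dx\le\mathcal N\quad\text{for $|y|<\tfrac14$ outside a set of measure $C\eta$}.
\end{equation}

Let $G_0$ be the set of $y\in(-1,1)$ at which the function
\[
y\mapsto\int\big(\varrho^2+\xi_x^2+\xi_{xx}^2+\xi_{xy}^2+\La^2\cE^{-2}|D|^2\big)dx
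\]
and its maximal function are at most $\se$. Its complement has measure $\ls\eta$. If $\mathcal N\ge\se$, this proves \eqref{claim}, because $|k|\La\ls\cE^2$.

Otherwise we iterate on rectangles $I_n\times J_n$ which shrink in equal steps from $(-\La,\La)\times(-1,1)$ to $Q'$. The number of steps depends only on $\gamma$. Suppose that $G_n\subset G_0\cap J_n$, that $|J_n\setminus G_n|\ls\eta$, and that
\[
\int_{I_n}\xi_x^2\,dx\le N\quad\text{for }y\in G_n,\qquad\text{where }\mathcal N\le N\le\se .
\]
Let $G_{n+1}$ consist of the points of $G_n\cap J_{n+1}$ where the maximal function of $1_{J_n\setminus G_n}$ is at most $\frac1{100}$. Then $|J_{n+1}\setminus G_{n+1}|\ls\eta$. We will show that
\begin{equation}\label{gain}
|k|\La+\int_{I_{n+1}}\xi_x^2\,dx\le\de^{1/7}N\quad\text{for }y\in G_{n+1}.
\end{equation}
Since $\mathcal N\ge\la^3$, a bounded number of such steps gives \eqref{claim}.

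\step2{A conservation law}
A \emph{hat} with nodes $y_1<y_2<y_3$ is the piecewise affine function $\Phi\ge0$ supported in $[y_1,y_3]$, with kinks at the nodes and $\int\Phi=1$. Write $\Phi''=\sum c_i\delta_{y_i}$. We test \eqref{gauss} with $\Phi$, using $\det\nabla^2\xi=\partial_x(\xi_x\xi_{yy})-\frac12\partial_{yy}(\xi_x^2)$ and $\xi_{yy}=\varrho-\xi$. This gives
\begin{equation}\label{law}
-\frac12\partial_{xx}\int\Phi\,\xi^2dy+\partial_x\int\Phi\,\xi_x\varrho\,dy=\frac12\sum_ic_i\,\xi_x^2(\cdot,y_i)+\mathsf D,
\end{equation}
where $\mathsf D=\sum c_iD_{xx}(\cdot,y_i)+2\partial_x\int\Phi'D_{xy}\,dy+\partial_{xx}\int\Phi D_{yy}\,dy$. The term $\xi_x^2$ enters only through the three nodes, which we are free to place on good lines.

\step3{The slope is nearly constant along good lines}
Fix $y\in G_{n+1}$ and let $t=(N/\de^2)^{1/3}$. Then
\begin{equation}\label{tt}
\La^{-1}\le\cE\le\se\le\de^3t,\qquad t\le1,\qquad t^2\se\le\de N .
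\end{equation}
Let $\rho\in C_c^\infty(-1,1)$, and let $\rho_s=s^{-1}\rho(\cdot/s)$ and $T_s=s\,\partial_x\rho_s*$ act in the variable $x$. For $t\le s\le s_*=c\La$, with $c$ small, we show that $G=T_s\xi_x(\cdot,y)$ satisfies
\begin{equation}\label{band}
\|G\|_{L^2(I_{n+1})}^2\ls\de^{1/2}N .
\end{equation}

Let $\sigma=\min\{\sqrt{ts},c\}$ and $J=(y,y+\sigma)$. Choose six points of $G_n\cap J$ at distances $\gtrsim\sigma$ from each other and from $y$. Let $\Phi_1$ and $\Phi_2$ be the hats on the first three and the last three.

Split $\zeta=\xi-\cos y$ on $J$ as $\zeta^g+\zeta^b$, where $\zeta^g(x,\cdot)$ is the combination of $\cos$ and $\sin$ that agrees with $\zeta$ at $y$ and at the last node. Then $\zeta^b_{yy}+\zeta^b=\varrho$, and
\[
|\zeta^g|\ls\de,\qquad\big\|\sup_J|\zeta^g_x|\big\|_{L^2(I_n)}\ls\sqrt N,\qquad\big\|\sup_J|\zeta^b|\big\|_{L^2(I_n)}\ls\sigma^2\sqrt\se .
\]
The Poincar\'e inequality in $y$ also gives $\fint_J\int_{I_n}\xi_x^2\ls N+\sigma^2\se$.

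In \eqref{law} we insert
\[
\xi^2=\cos^2y+2(\zeta^g+\zeta^b)\cos y+(\zeta^g)^2+\zeta^b(\zeta+\zeta^g)
\]
and apply $s\rho_s*$. For either hat we obtain $T_s\int\Phi\,\zeta^g_x\cos y\,dy=F_1+F_2$. Here $F_1$ collects the terms with $\xi_x^2$ and $\xi_x\varrho$, and $F_2$ the others. Since $|c_i|\ls\sigma^{-2}$,
\[
\|F_1\|_{L^1}\ls\frac{sN}{\sigma^2}+\sqrt{N\se}+\sigma\se,\qquad
\|F_2\|_{L^2}\ls\frac{\sigma^2}s\sqrt\se+\de\sqrt N+\Big(\frac s{\sigma^2}+\frac1\sigma+\frac1s\Big)\frac{\cE\sqrt\se}\La .
\]
The last bracket is $\ls\La$, so \eqref{tt} gives $\|F_2\|_{L^2}\ls\sqrt{\de N}$.

For fixed $x$, the function $T_s\zeta^g_x\cos y$ has the form $(A+B\tan y)\cos^2y$. The supports of the two hats are at distance $\gtrsim\sigma$, so the two averages control $A+B\tan y$ on $J$. Hence $|G|\ls\sum(|F_1|+|F_2|)$, the sum being over the two hats. We also know that
\[
\|G\|_{L^2}\ls\sqrt N,\qquad\|G\|_{L^\infty}\ls\min\{\sqrt{N/s},\ \de/s\}.
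\]
Therefore $\|G\|_{L^2}^2\ls\|G\|_{L^\infty}\sum\|F_1\|_{L^1}+\de^{1/2}N$.

If $\sigma^2=ts$, then $\|G\|_{L^\infty}\,sN/\sigma^2\ls(N/t)^{3/2}=\de N$. If $\sigma=c$, the bound $\de/s$ gives the same result. The other two terms contribute at most $N\sqrt{\se/t}+\sqrt{Nt}\,\se\ls\de N$. This proves \eqref{band}.

Now take $\int\rho=1$ and $g=\xi_x(\cdot,y)$. We have $\|g-\rho_t*g\|^2\ls t^2\se$. The function $s\,\partial_s(\rho_s*g)$ has the form $T_sg$, with $\rho(x)$ replaced by $-x\rho(x)$. Finally, $\rho_{s_*}*g$ has derivative $T_{s_*}g/s_*$. We integrate \eqref{band} with respect to $ds/s$ and use the Poincar\'e inequality. Absorbing the logarithms, we find
\begin{equation}\label{const}
\int_{I_{n+1}}|\xi_x-c(y)|^2dx\le N':=\de^{1/3}N\quad\text{for }y\in G_{n+1}.
\end{equation}

\step4{The constant is small}
Choose two lines of $G_{n+1}$ at distance $\gtrsim1$. Let $Z=-\frac k2x^2+\Re(a(x)e^{iy})$ agree with $\xi$ on both. Then $a(0)=1+O(\de)$ and
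\[
\big\|\sup_y|\xi-Z|\big\|_{L^2_x}\ls\|\varrho+\tfrac k2x^2\|_{L^2}\ls\sqrt\cE .
\]
Put $a_1=\int\chi a'$, $a_2=\int\chi a''$, $\bar c(y)=\Re(a_1e^{iy})$ and $f(y)=Z(0,y)$. Note that $k^2\La^3\ls\cE/\La^2\le\cE^3\le N'$. Together with \eqref{const} this gives, for every $|y|<1$,
\begin{equation}\label{cbar}
\La|a_1|^2\ls N,\qquad\La|c-\bar c|^2\ls N',\qquad Z=f+\bar c\,x+O(\sqrt{\La N'})\ \text{ on }I_{n+1}.
\end{equation}
It follows that
\[
\frac12\int\chi''\xi^2dx=f\,\big(-k+\Re(a_2e^{iy})\big)+\bar c^{\,2}+O\Big(\frac{\sqrt{NN'}+\cR}\La\Big).
\]

Test \eqref{law} with $\chi$. We use hats with nodes in $G_{n+1}\cap(-\frac14,\frac14)$ at distances $\gtrsim1$, on which $\int|D|^2dx\ls\|D\|_{L^2(Q)}^2$. Then $|\int\chi\mathsf D|\ls\cR/\La$. At each node, $\int\chi\xi_x^2=\bar c^{\,2}+O(\sqrt{NN'}/\La)$. Since $\bar c^{\,2}+\frac12(\bar c^{\,2})''=(\bar c')^2$, we arrive at
\[
\La\Big|\int\Phi\,\Pi\,dy\Big|\ls\sqrt{NN'}+\cR+\frac{\sqrt{\mathcal S\cE}}\La\ls\de^{1/6}N,\qquad
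\Pi=f\,\big(-k+\Re(a_2e^{iy})\big)+(\Im a_1e^{iy})^2 .
\]
Five such hats with separated supports give five separated points at which $\La|\Pi|\ls\de^{1/6}N$. As $\Pi$ is a trigonometric polynomial of degree two, the same bound holds on all of $\R$.

The first harmonic of $\Pi$ is $-kf$, so $|k|\La\ls\de^{1/6}N$. The function $f$ has a zero at $\frac\pi2+O(\de)$, and evaluating $\Pi$ there gives $\La(\Re a_1)^2\ls\de^{1/6}N$. Finally, \eqref{tilt} and \eqref{cbar} give $\La(\Im a_1)^2\ls N'$. With \eqref{const} this proves \eqref{gain}, and hence \eqref{claim}.

\step5{Conclusion}
The hypotheses imply $\cR+\sqrt{\mathcal S\cE}/\La\ls\cE^2$. We first use \eqref{claim} with $\eta=\cE^{2/5}$, for which $\mathcal N\ls\de^{-7}\cE^{9/5}$. Every interval of length $2C\eta$ contains a good line. The Poincar\'e inequality in $y$ therefore gives $\mathcal S\ls\mathcal N+\eta^2\cE\ls\de^{-7}\cE^{9/5}$. A second use of \eqref{claim}, with $\eta=\eta_0$, gives \eqref{rig}.
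\end{proof}

\subsection{Wrinkles of controlled amplitude}
Suppose that the lower bound in Theorem \ref{main} fails. Then for some small $\ep>0$ and arbitrarily small $h$ there is a pair with $E_h-\frac\tau6\le\la^\ep\min\{\la^2,\tau\la^{2/3}\}$. We use Lemma \ref{ident} and $E_h\ls\tau$. On the annulus $\frac18<r<\frac78$ they give
\begin{equation}\label{hyp}
\begin{gathered}
\int\sm^2+w_r^2+\la^2(w_{rr}^2+w_{r\theta}^2)\ls\la^{\frac23+\ep},\qquad\int|D|^2\ls\la^{2+\ep},\\
\int\la^{-2}w^2+|\nabla w|^2+\la^2|\nabla^2w|^2\ls1 .
\end{gathered}
\end{equation}
We use nothing else, so we may assume that the pair is smooth. Let $\la\mu(p)$ be the maximum of $|w|$ on the arc of length $8\la$, centered at $p$, of the circle of latitude through $p$.

\begin{lemma}\label{ampl}
There is a set $U\subset\{\frac14<r<\frac34\}$ with $\int_Uw^2\gtrsim\la^2$ on which $1\ls\mu\ls\la^{-1/6}$.
\end{lemma}

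\begin{proof}
The field $T=\frac12\nabla w^{\otimes2}+wI+D-\frac{r^2}6e_\theta^{\otimes2}$ equals $-e(u-wx+\frac{r^2}6x)$. It therefore satisfies the compatibility condition
\[
\partial_r(r^2\partial_rT_{\theta\theta})=2\partial_{r\theta}(rT_{r\theta})-\partial_{\theta\theta}T_{rr}+r\partial_rT_{rr}.
\]
Let $[\,\cdot\,]$ denote mollification in $\theta$ at scale $\ell=\la^{1/3}$. By \eqref{hyp}, $\ell^{-2}\|T_{rr}\|_{L^1}+\ell^{-1}\|T_{r\theta}\|_{L^1}\to0$. Integrating twice in $r$, we get $[T_{\theta\theta}]=c_1(\theta)+c_2(\theta)/r+o(1)$ in $L^1$. An integration by parts in $\theta$ gives $[w_\theta^2/r^2]=[w^2]/\la^2+o(1)$ in $L^1$. Thus
\[
\frac{[w^2]}{2\la^2}=\frac{r^2}6+c_1(\theta)+\frac{c_2(\theta)}r+o(1)\quad\text{in }L^1 .
\]
The functions $r^2$, $1$, $1/r$ are linearly independent. Hence $[w^2]\gtrsim\la^2$ on a subset of $\{\frac14<r<\frac34\}$ of measure $\gtrsim1$.

By Chebyshev's inequality we may also require at these points that $w^2/\la^2+w_\theta^2+\sm^2/\ell^2$ has bounded average over the angular window of half-width $3\ell$. The function $z=w_\theta/r+iw/\la$ solves $r^{-1}z_\theta=(iz+\sm)/\la$. On such a window, therefore,
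\[
\sup|z|^2\ls\fint|z|^2+\la^{-1}\int|z||\sm|\,d\theta\ls\la^{-1/3}.
\]
Let $U$ be the set where $|w|\ge c\la$ and $\mu\le C\la^{-1/6}$. For small $c$ and large $C$, Fubini's theorem gives the claim.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}
We derive a contradiction from \eqref{hyp}. Fix $\gamma>0$ much smaller than $\ep$, and put $\de=\la^\gamma$.

\step1{Choice of a box}
For dyadic $\La\le\la^{-1/2}$ let $\Omega=\pi\lceil\La^{1/4}\rceil$. Consider the rectangle centered at $p$ with half-length $\la\La$ along the ray through $p$ and half-width $\la\Omega$. Define
\[
f=\sm^2+w_r^2+\la^2(w_{rr}^2+w_{r\theta}^2)+\la^{-4/3}|D|^2+\la\big(\la^{-2}w^2+|\nabla w|^2+\la^2|\nabla^2w|^2\big).
\]
By \eqref{hyp}, Lemma \ref{ampl} and Fubini's theorem, there is $p\in U$ such that $f$ has average $\ls\la^{2/3+\ep}|\log\la|\,\mu^2$ over all these rectangles, where $\mu=\mu(p)$.

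Put $k=\la/\mu$, so that $\la^{7/6}\ls k\ls\la$. Choose $\La$ with $k^5\La^{14}\sim\la^\ep$, and let $\cE=k^2\La^5$. Then
\begin{equation}\label{par}
\la^{-1/3}\le\La\le\la^{-5/12},\qquad\cE\sim\la^{2\ep/5}\La^{-3/5},\qquad\cE/\La\gtrsim\la^{2/3+2\ep/7},\qquad\cE^3\sim\la^\ep k\La .
\end{equation}

Take Cartesian coordinates centered at $p$, with $x$ along the ray, and change the frame. Then divide lengths by $\la$, heights by $\mu\la$ and $u$ by $\mu^2\la$. Keeping the same letters, we have $\xi=w-\frac k2(x^2+y^2)$ on $B=(-\La,\La)\times(-\Omega,\Omega)$. The polar and Cartesian directions differ there by $O(\la^{7/8})$, so the last term in $f$ controls the errors in passing from one to the other. With $\varrho=\xi_{yy}+\xi$ we get
\begin{equation}\label{box}
\fint_B\varrho^2+\xi_x^2+\xi_{xx}^2+\xi_{xy}^2\ls\frac\cE\La,\qquad\fint_B\big(\varrho+\tfrac k2x^2\big)^2\ls\la^{\ep/2}\frac\cE\La,\qquad\fint_B|D|^2\ls\la^{\ep/2}k^2 .
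\end{equation}

Let $\cE_1=\La^{-7/20}$, so that $\Omega\cE\ls\cE_1$. Put
\[
a(x)=\frac1\Omega\int_{-\Omega}^\Omega\xi e^{-iy}dy,\qquad\tilde\xi=\xi-\Re(ae^{iy}).
\]
Then $\int|a'|^2\ls\cE$. Solving $\xi_{yy}+\xi=\varrho$ gives $\int\tilde\xi^2dx\ls\Omega\cE_1$ for each $y$. The trace inequality gives $\int\tilde\xi_x^2dx\ls\cE_1$. By interpolation,
\begin{equation}\label{sup}
\sup_B|\tilde\xi|\le\La^{-1/10}.
\end{equation}
The definition of $\mu$ now shows that $|a(0)|=1+o(1)$.

\step2{The wrinkles are straight}
The energy alone allows the wrinkles to drift by many wavelengths inside $B$. We show that this drift is linear.

Let $I^*\subset(-\La,\La)$ be the largest interval containing $0$ on which $\frac12\le|a|\le2$. Call $I\subset I^*$ \emph{straight} if $|\log a(x)-c-isx|\le\de^2$ on $I$ for some $c\in\mathbb C$ and $s\in\R$. Intervals of length $\ls1/\cE_1$ are straight, because $\int|a'|^2\ls\cE_1/\Omega$.

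We show by induction on the length that $I$ is straight whenever its concentric dilate $10I$ lies in $I^*$. Let $|I|\ge1/\cE_1$. The interval $4I$ is covered by a bounded chain of overlapping intervals of length $|I|/2$ to which the induction hypothesis applies. Hence $|\log a-c-isx|\ls\de^2$ on $4I$, and
\begin{equation}\label{slope}
s^2|I|\ls\cE+|I|^{-1},\qquad|s||I|\ls\La^{1/5}\ll\Omega .
\end{equation}
So a strip of half-width $2$ over $4I$ which follows a crest is contained in $B$. We shear it to a rectangle and divide $\xi$ by $e^{\Re c}$.

By \eqref{box}, \eqref{sup} and \eqref{slope}, Proposition \ref{rigid} applies with $2|I|$, $\cE_1$ and $0$ in place of $\La$, $\cE$ and $k$. Since $\La\cE_1^3=\La^{-1/20}$, the right-hand side of \eqref{rig}, multiplied by $|I|$, is $\ls\de^{-7}\La^{-1/40}$. Thus $\xi$ oscillates over $I$ by at most $\de^3$ along two parallel lines at distance between $\frac14$ and $\frac12$. By \eqref{sup}, $I$ is straight.

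Apart from two end pieces of length $\ls1/\cE_1$, the interval $I^*$ is covered by $O(\log\La)$ intervals $I$ with $10I\subset I^*$. Hence $\log|a|$ oscillates by $O(\de^2\log\La)$ on $I^*$. This forces $I^*=(-\La,\La)$. In particular $(-\La/10,\La/10)$ is straight.

\step3{Conclusion}
Over this interval, $B$ contains $\gtrsim\Omega$ disjoint parallel strips of half-width $2$ which follow crests. On one of them the three averages in \eqref{box} obey the same bounds. By \eqref{slope} the shear preserves them.

We apply Proposition \ref{rigid} to this strip, with $\La/10$, $\cE$, and $k$ divided by the amplitude. Here $\cR\ls\la^{\ep/4}k\La$. By \eqref{par}, $\cE^3\ls\la^\ep k\La$ and $\cE^{7/5}/\La\ls\La^{-1/25}k\La$. Therefore
\[
k\La\ls\de^{-7}\la^{\ep/4}k\La,
\]
which is false for small $\la$. \qed

\section{Upper bound}
\subsection{Strategy for the upper bound}
For $\frac25\le\beta<\frac23$ the upper bound is contained in \eqref{BRbound}. It remains to construct a pair with $\mathcal Z\le\tau\la^{2/3-\ep}$. We first build a smooth pair whose defect is negligible on the straight pieces of the wrinkles and close to a positive multiple of the identity elsewhere. We then remove the positive defect by crumpling. The next subsection provides the tool for this last operation.

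\subsection{Removing slack at almost the cost of bending}
Let $\phi$ and $a$ be positive continuous functions, representing a slope and a length. A smooth pair $S$ is \emph{$\cK$-slack} on a compact set $A$ if the following holds on $B(x,a(x))$ for each $x\in A$. The functions $\phi$ and $a$ vary by at most a factor $2$, and
\[
|\nabla^2\xi|\le\frac{\phi(x)}{a(x)},\qquad|D-D_x|\le c_0\phi(x)^2
\]
for a constant matrix with $\phi(x)^2I\le D_x\le\cK\phi(x)^2I$. Here $c_0$ is a small absolute constant. Let $A^+$ be the union of these balls.

\begin{proposition}\label{flex}
For all $\alpha>0$ and $\cK\ge1$ there is $C$ with the following property. Let $S$ be $\cK$-slack on $A$ and let $h>0$. Then there is a smooth $(v,\psi)$ supported in $A^+$ with
\begin{equation}\label{size}
|\psi|+a|\nabla\psi|\le C\phi a,\qquad|v|\le C\phi^2a,
\end{equation}
such that $\tilde S=S\oplus(v,\psi)$ satisfies, for every measurable $F\subset A^+$,
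\begin{equation}\label{flexest}
\int_F|D(\tilde S)|^2+h^2|\nabla^2\tilde\xi|^2\le Ch^2\int_{A^+}\frac{\phi^2}{a^2}\Big(1+\Big(\frac{\phi a}h\Big)^\alpha\Big)+C\int_{F\setminus A}\phi^4 .
\end{equation}
\end{proposition}

An \emph{origami} is a continuous piecewise affine pair with $D=0$. A \emph{vertex} is a point near which it is neither affine nor folded along a single line. A \emph{fold} is a segment between consecutive vertices across which $\nabla\xi$ jumps. Near a vertex an origami is a cone. The \emph{rescaling by $(\phi,a)$} divides lengths by $a$, heights by $\phi a$ and $u$ by $\phi^2a$.

\begin{lemma}\label{origami}
Let $S$ be $\cK$-slack on $A$, and let $A'=\bigcup_{x\in A}B(x,a(x)/4)$. There is an origami $S\oplus(v,\psi)$, satisfying \eqref{size}, on a subset of $A^+$ that contains $A'$ and all folds meeting $A'$. Its folds have length comparable to $a$, and disjoint folds are at distance $\gtrsim a$. After a change of frame and a rescaling by powers of two comparable to $(\phi,a)$, the cones at its vertices belong to a finite set. This set and all constants depend only on $\cK$.
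\end{lemma}

\begin{proof}
Define $q(x,y)=2(u(x)-u(y))\cdot(x-y)+(\xi(x)-\xi(y))^2$, and call $x,y$ \emph{taut} if $q(x,y)=0$. For an affine pair, $q=-2D(x-y,x-y)$. So affine interpolation between three mutually taut, non-collinear points has zero defect.

\step1{Interpolation}
Fix powers of two $\eta\ll\vartheta\ll1$, depending on $\cK$. Cover $\bigcup_{x\in A}B(x,a(x)/3)$ by Whitney dyadic squares of side comparable to $\vartheta a$. Triangulate each square by joining its center to all corners on its boundary. Only finitely many shapes occur. At a node $z$, let $\phi_z$ and $\ell_z$ be powers of two comparable to $\phi$ and $\vartheta a$.

Round $\xi(z)$ to a multiple of $\eta\phi_z\ell_z$. If the change is $\psi_z$, replace $u(z)$ by $u(z)-\psi_z\nabla\xi(z)$ and round the result to a point of $\eta\phi_z^2\ell_z\mathbb Z^2$. Let $S^\triangle$ be the piecewise affine interpolant.

Along an edge with vector $e$, the original value of $-q$ is $2\fint D(e,e)$ plus the variance of $e\cdot\nabla\xi$. The rounding changes it by $O(\eta\phi^2|e|^2)$. Hence the defect $D_T$ of $S^\triangle$ on a triangle $T$ satisfies $\frac18\phi^2I\le D_T\le8\cK\phi^2I$. The jumps of $\nabla\xi^\triangle$ are $O(\vartheta\phi)$. After rescaling, the defects and the jumps are bounded and lie in a fixed lattice. Up to frame and rescaling, $S^\triangle$ thus has finitely many forms on the triangles near a given one. All choices below are made as functions of these forms, so \eqref{size} and the finiteness statement will be automatic.

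\step2{Zigzags on the edges}
On $T$ use the norm $\|x\|^2=2D_T(x,x)$. Along a common edge, the norms of two triangles agree. On each edge we mark \emph{sites}. Starting from each endpoint $z$, we place them with spacing $\eta\phi_z\ell_z$ up to a third of the edge. We divide the rest into equal pieces of length $O(\eta\phi\ell)$. The midpoint of two consecutive sites is called a \emph{peak}.

At the sites we keep $S^\triangle$. At a peak at distance $b$ from its two sites, we add $b$ to $\xi^\triangle$ and $-b\,g_e$ to $u^\triangle$, where $g_e$ is the mean of $\nabla\xi^\triangle$ on the two sides of the edge. The peak is then taut with both sites.

Change variables and frame so that $\|\cdot\|$ is Euclidean and $S^\triangle=(-x/2,0)$ on $T$. A peak $M$ now carries the value $(-M/2-b\,c_e,\ b)$, where $c_e$ is normal to the edge and $|c_e|\ls\vartheta$.

Every site $z$ of $T$ which is not on the edge of $M$ satisfies $|M-z|\ge(1+c)b$, with $c=c(\cK)>0$. Indeed, put the common corner of the two edges at $0$. In the equally spaced zones we have $|M-z|^2\ge(|M|-|z|)^2+c|M||z|$, and $|M|$ and $|z|$ are an odd and an even multiple of $b$. Outside these zones, $|M-z|\gg b$.

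Consequently the Voronoi diagram in $T$ of the sites meets $\partial T$ exactly at the peaks, and the Voronoi edge issuing from $M$ has length $\gtrsim b$.

\step3{Filling the triangles}
Split each Voronoi edge at the midpoint of its two sites, if it passes through that point. Give each interior Voronoi vertex or splitting point $O$ the value $(-O/2,\operatorname{dist}(O,\text{sites}))$. It is then taut with its nearest sites.

The triangle $T$ is tiled by pairs of mirror-image triangles $zOO'$ and $z'OO'$. In suitable coordinates,
\[
z,z'=(\mp b,0),\qquad O=(0,y_1),\qquad O'=(0,y_2),\qquad0\le y_1<y_2,
\]
and the values are mirror symmetric. Moreover $s=-q(O,O')>0$. For interior points this is the strict triangle inequality. If $O$ is a peak, it follows from $y_2\gtrsim b$ and the smallness of $c_e$.

Tilt the frame along the axis so that $\xi(O)=\xi(O')=0$, and put $y_*=y_2-y_1$. For $0<t<1$, give the point $p=(0,y_1+ty_*)$ the value
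\[
u(p)=u(O)-\frac{s(1-t)}{2y_*}e_y,\qquad\xi(p)=\pm\sqrt{st(1-t)},
\]
with the sign chosen so that $\xi(p)\xi(z)\ge0$. Then $p$ is taut with $O$ and $O'$, and
\[
q(p,z)=q(p,z')=\frac s{y_*}\big((t-1)y_1+ty_2\big)-2\xi(p)\xi(z).
\]
This is positive near $t=1$. It is negative near $t=0$, because either $y_1>0$, or $y_1=0$ and $\xi(z)\ne0$. We choose a zero $t$ and interpolate affinely on $zOp$, $zpO'$ and their mirror images. The result is an origami.

It remains to bound the length of the folds. Any two points of a fold are taut, and a fold can cross $\partial T$ only at a site or a peak. Two sites of one triangle are never taut. A fold leaving a peak into $T$ ends at the next point $p$, where $\xi$ has a kink along the axis. So each fold stays in the triangles touching a single point.
\end{proof}

Fix a smooth even $f_*$ with $f_*(s)=|s|$ for $|s|\ge1$, $\int_0^1(f_*')^2=1$ and $f_*''(0)\ne0$. Near a fold, use coordinates $(t,s)$ along and across it, and a frame in which $\xi=j|s|$ and $u=-\frac12j^2s\,e_s$. The \emph{pleat} of width $\rho$ is
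\[
\xi=f(s)=j\rho f_*(s/\rho),\qquad u=-\tfrac12e_s\int_0^s(f')^2 .
\]
It is smooth, has zero defect, and agrees with the origami for $|s|\ge\rho$.

\begin{lemma}\label{vertex}
Assume Proposition \ref{flex} for some $\alpha$ and all $\cK$, and let $n>2/\alpha$. Let $V$ be a conical origami with a vertex at $0$. For large $|x|$, let $V^{\rm pl}$ be obtained by replacing its folds by given pleats. Then for small $h$ there is a smooth pair $V_h=(u_h,\xi_h)$, equal to $V^{\rm pl}$ for $|x|\ge2h^{-1/n}$, such that $|V_h-V|+|\nabla\xi_h|\le C$ and
\[
\int_{|x|\le2h^{-1/n}}|D(V_h)|^2+h^2|\nabla^2\xi_h|^2\le Ch^{2-\alpha}.
\]
\end{lemma}

\begin{proof}
We first construct a smooth pair $S$ on $\R^2$, with $S-V$, $\nabla\xi$ and $\nabla^2\xi$ bounded, such that
\begin{equation}\label{model}
c\,(1+|x|)^{-n-2}I\le D(S),\qquad|D(S)|+|\nabla D(S)|\le C(1+|x|)^{-n-2}.
\end{equation}
For large $|x|$ it will have the form $V^{\rm pl}\oplus(v,\psi)$, where $(v,\psi)$ and its first two derivatives are $O(|x|^{-n-1})$.

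\step1{A potential}
Write the height of $V$ as $rg(\theta)$. The equation $D=0$ gives $\int(g'^2-g^2)=0$. Suppose that a sector between consecutive folds has angle at least $\pi$, and choose a frame with $g=0$ on it. Wirtinger's inequality then shows that $V$ has at most a single straight fold. So all sectors have angle less than $\pi$.

On a sector $|\theta|\le\theta_0$, put $N=r\cos(\kappa\theta)/\cos(\kappa\theta_0)$ with $1<\kappa<\pi/(2\theta_0)$. The function $N$ is continuous on $\R^2$, and $-\nabla^2N\ge c\,e_\theta^{\otimes2}/r$ in each sector.

Let $f_i$ be the profile of the $i$-th pleat, in coordinates $(t,s)$ along and across its fold. Choose $\rho'$ so that $f_i''\ne0$ for $|s|\le2\rho'$, and choose $\rho_0$ larger than twice the widths of the pleats. Let $\varepsilon$ be small, and then $R$ large. Let $\Psi$ be the mollification of $\varepsilon R(1+N/R)^{-n}$ at scale $\rho'$. Then
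\[
\nabla^2\Psi=P+\sum_i\omega_i\,e_s^{\otimes2},\qquad P\ge c\,\frac\varepsilon R\Big(1+\frac{|x|}R\Big)^{-n-2}I,\qquad|\omega_i|\ls\varepsilon\Big(1+\frac{|x|}R\Big)^{-n-1}.
\]
Here $\omega_i$ comes from the kink on the $i$-th fold and is supported within distance $\rho'$ of it. For $t\ge R$, derivatives of $\omega_i$ in $s$ obey the same bound, and derivatives in $t$ gain a factor $1/R$.

Choose $\nu\in C_c^\infty(\R)$ with $-\nu'\ge0$ for $|s|\ge\rho'$ and $-\nu'\ge1$ for $\rho'\le|s|\le\rho_0$. Choose $b\ge0$ in $C_c^\infty(-2\rho',2\rho')$ with $b-\nu'\ge1$ for $|s|\le\rho_0$. Let $\vartheta(t)=(1+t/R)^{-n-2}$ for $t\ge R$, cut off at scale $R$ so as to vanish for $t\le R/2$. Put
\[
v=-\nabla\Psi+\sum_i\varepsilon^{3/2}\vartheta(t)\nu(s)e_s,\qquad\psi=\sum_i\frac{\varepsilon^{3/2}\vartheta b-\omega_i}{f_i''}.
\]

\step2{Inner and outer pairs}
Let $V^*$ be the convolution of $V$ with a radial mollifier that is positive on $B_{\rho_0}$. Its defect is half the covariance of the gradient of the height under this mollifier. Hence it is non-negative, and it is at least $c\,e_s^{\otimes2}$ within distance $2\rho'$ of each fold.

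Put $S^{\rm in}=V^*\oplus(v,0)$ and, for $|x|\ge R$, $S^{\rm out}=V^{\rm pl}\oplus(v,\psi)$. By \eqref{plus}, near each fold
\[
D(S^{\rm out})=P+\varepsilon^{3/2}\vartheta(b-\nu')e_s^{\otimes2}-\varepsilon^{3/2}\vartheta'\nu\,e_s\odot e_t-\tfrac12\nabla\psi^{\otimes2},
\]
where $\psi_s^2+R^2\psi_t^2\ls\varepsilon^2\vartheta$. For small $\varepsilon$, both pairs therefore satisfy $D\ge\frac12P$. In the strips $t\ge R$, $|s|\le\rho_0$ they satisfy
\[
D\ge\tfrac12P+\tfrac12\varepsilon^{3/2}\vartheta\,e_s^{\otimes2}.
\]
For $|x|\ge R$ the two pairs coincide outside these strips. Inside them, $S^{\rm in}=S^{\rm out}\oplus(v',\psi')$ with $v'$, $\psi'$, $\nabla\psi'$ bounded and $v'\cdot e_t$, $\partial_t\psi'$ of order $1/R$.

We pass from $S^{\rm in}$ to $S^{\rm out}$ with a cutoff in $R\le t\le2R$. By \eqref{cut}, the terms without a sign are $O(R^{-1})$ in the $st$ entry, $O(R^{-2})$ in the $tt$ entry and zero in the $ss$ entry. The diagonal entries are $\gtrsim\varepsilon^{3/2}$ and $\gtrsim\varepsilon/R$, so they dominate once $\varepsilon^{5/2}R$ is large. This proves \eqref{model}.

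\step3{Conclusion}
For a suitable $\cK$, the pair $S$ is $\cK$-slack with $\phi^2=c(1+|x|)^{-n-2}$ and $a=c'\phi$. Apply Proposition \ref{flex} with $A=\{\phi^2\ge h\}$. Then cut off to $V^{\rm pl}$ in the annulus $h^{-1/n}\le|x|\le2h^{-1/n}$, which lies outside $A^+$. The resulting energy is at most a constant times
\[
h^{2-2/n}+h^{2-\alpha}\int_{\R^2}\phi^{2\alpha}+\int_{\{\phi^2<h\}}\phi^4\ls h^{2-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{flex}]
For $\alpha=2$ we can take $(v,\psi)=0$. We show that the statement for $\alpha$ implies the statement for $\alpha'=\alpha/(1+\alpha)$. The iterates tend to zero, so this suffices.

Where $\phi a\le C_1h$ we have $\phi^4\ls h^2\phi^2/a^2$. We may therefore replace $A$ by $A\cap\{\phi a\ge C_1h\}$, with $C_1$ large.

Take the origami of Lemma \ref{origami}. Replace each fold by a pleat whose width is a power of two comparable to
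\[
\rho=a\,(h/\phi a)^{\alpha'}.
\]
At each vertex, rescale by powers of two comparable to $(\phi,\rho)$. Only finitely many cones and widths of pleats occur. Insert the pair of Lemma \ref{vertex} with thickness $h'\sim h/(\phi\rho)$. It occupies a ball of radius comparable to
\[
\rho\,(h')^{-1/n}\sim a\,(h/\phi a)^{(\alpha-1/n)/(1+\alpha)}.
\]
For large $C_1$ these balls are disjoint, and the pleats are disjoint outside them.

A pleat costs $\ls h^2\phi^2a/\rho$, and a vertex costs $\ls h^2\phi^2(\phi\rho/h)^\alpha$. Both expressions equal $h^2\phi^2(\phi a/h)^{\alpha'}$. There are boundedly many folds and vertices in each ball of radius $a$, and \eqref{size} is preserved.

Finally, multiply the total perturbation by a cutoff $\chi$ that equals $1$ on $A$, is supported in $A'$, and satisfies $|\nabla^j\chi|\ls a^{-j}$. By \eqref{cut} and \eqref{size}, this adds $O(\phi^2)$ to the defect and $O(\phi/a)$ to the curvature, and only on $A^+\setminus A$.
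\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{main}}
\step1{Parameters}
Fix a small $\gamma>0$ and put $\de=\la^\gamma$. Choose $\ell\sim\la^{1/3}$ with $2\pi/\ell\in\mathbb N$, and set
\begin{gather*}
d=\la^{2/3},\quad L=\la^{7/12},\quad T=\la^{1/2},\quad P=\de^{-1}T,\quad b_0=\la^{5/4},\quad p=\de^{-7}\la^{1/4},\\
\sigma=\de^{-1}\la^{2/3},\quad\sigma_1=\de^{-1}\la^{5/6},\quad x_1=\de^{-1/4}\la^{1/3},\quad r_*=\de^{-2}\la^{1/6}.
\end{gather*}
In this proof, $\ls$ and $O(\cdot)$ also hide powers of $|\log\la|$.

Let $g(s)=c\,e^{-1/(1-s^2)}$ on $(-1,1)$, extended by zero, with $\int g^2=1$. Put $k_b(s)=b^{-1}g^2(s/b)$, and let $\Theta_b$ be its primitive. Let $\zeta$ be an even cutoff built from $e^{-1/s}$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Each $f\in\{g,\zeta,1-\zeta\}$ satisfies $|f^{(j)}|\ls f+\la^{100}$. Terms carrying the factor $\la^{100}$ are negligible in all estimates below, and we omit them.

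\step2{Bundles of wrinkles}
We work in $r\le2$, with $2\pi/\ell$ equally spaced rays. Near each ray we use Cartesian coordinates in which it is the positive $x$-axis, on the sector $|\theta|\le\frac23\ell$. The pair
\[
S_1=\Big(\big(-\tfrac16x^3-\tfrac12xy^2-\sigma x,\ -\tfrac16y^3-\sigma y\big),\ -\tfrac12r^2\Big)
\]
has defect $\sigma I+\frac12y^2e_x^{\otimes2}$.

The length to be absorbed in the sector is $m(x)=\frac16\ell x^3(1-\zeta(x/x_1))^2$. Define
\[
\tilde\mu=\sqrt{m/d}\;g(y/d)+p\,\big(1-\zeta(4x/r_*)\big)\,\zeta(y/3P),
\]
and let $\mu$ be the multiple of $\tilde\mu(x,\cdot)$ with $\int\mu^2dy=m$. The first term is the bundle. The second is a low pedestal whose mass is much smaller than $m$, so that $\mu=(1+o(1))\tilde\mu$. The support of $\mu$ lies in $|\theta|<\ell/3$, and
\begin{equation}\label{mu}
\mu\ls\la^{-1/6}x^{3/2},\qquad|\partial_x^i\partial_y^j\mu|\ls\mu\,x^{-i}d^{-j}.
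\end{equation}
Put
\[
\psi_0=2\la\mu\cos\frac y\la,\qquad v^0_y=-\frac12\int_0^y(\partial_y\psi_0)^2,\qquad v^0_x=-\int_0^y\big(\partial_xv^0_y+\partial_x\psi_0\,\partial_y\psi_0\big).
\]
Then $e(v^0)+\frac12\nabla\psi_0^{\otimes2}=G\,e_x^{\otimes2}$ for a function $G$. By \eqref{plus}, the pair $S_1\oplus(v^0,\psi_0)$ has defect
\begin{equation}\label{base}
(\sigma-\psi_0)I+\big(\tfrac12y^2-G\big)e_x^{\otimes2}.
\end{equation}

To estimate $G$, note that
\[
\tfrac12(\partial_y\psi_0)^2=\mu^2+\la^2\mu_y^2+(\la^2\mu_y^2-\mu^2)\cos\tfrac{2y}\la-2\la\mu\mu_y\sin\tfrac{2y}\la .
\]
We integrate the oscillating terms by parts, using \eqref{mu} and the evenness of $\mu$ in $y$. This gives
\begin{equation}\label{G}
G=G_0+O\big(\la^{5/3}x(1+|y|/d)\big),\qquad G_0=\partial_{xx}\int_0^y\!\!\int_0^{y'}\mu^2,\qquad|\partial_x^i\partial_yG_0|\ls\ell x^{1-i}.
\end{equation}
For $y>0$ beyond the support of $\mu$, it also gives
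\[
v^0=\big(\tfrac12m'y-M'(x),\ -\tfrac12m\big)+O(\ell^3x^3),\qquad M=\int_0^\infty y\mu^2dy,\qquad|M'|\ls\ell^2x^3 .
\]
For $\frac13\ell\le\theta\le\frac23\ell$ and $x\ge2x_1$, the in-plane displacement is therefore
\[
\Big(-\frac{r^3}6-\sigma r-M'(r)+\frac{r^3}6\theta(\ell-\theta)\Big)e_r+\frac{r^3}6\Big(\theta-\frac\ell2\Big)e_\theta+O(\ell^3r^3).
\]
The main terms are invariant under reflection in the line $\theta=\ell/2$. So the displacements of adjacent sectors differ by $O(\ell^3r^3)$ on their overlap. An angular cutoff joins them and changes the defect by $O(\ell^2)$.

For $r\sim x_1$, the displacements on the overlaps are within $O(\ell x_1^3)$ of $u^*=-(\frac16r^3+\sigma r)e_r$, so there the change is $O(x_1^2)$. In $\frac14x_1\le r\le\frac12x_1$ we interpolate to $(u^*,-\frac12r^2)$, whose defect is $\sigma I+\frac16r^2e_\theta^{\otimes2}$.

We obtain a smooth pair $S_2$ with $D(S_2)=\sigma I+O(\de^{1/2}\sigma)$ everywhere. Formula \eqref{base} holds exactly near the \emph{ribbon} $\{x\ge r_*,\ |y|\le2P\}$, where $\mu\gtrsim p$. Steps 3--5 take place in the ribbons.

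\step3{The bands}
We use two families of bands, centered at points $x_j$. Write $\zeta_d=\zeta(y/d)$. The length absorbed by a band is $n_j(y)$, where
\begin{align*}
n_j&=L\big(\sigma_1-\zeta_d\psi_0(x_j,y)\big)\sim\nu_j:=\sigma_1L&&\text{for }x_j\in L\mathbb N,\\
n_j&=T\big(\sigma-\sigma_1-G_0(x_j,y)\big)\sim\nu_j:=\sigma T&&\text{for }x_j\in T\mathbb N .
\end{align*}
The first family lets the wrinkles turn. The second collects the remaining radial slack.

A band must be wider near the inflection lines $y_i=(i+\frac12)\pi\la$, where the wrinkle is almost flat. With $\mu=\mu(x_j,y)$ and $c=|\cos(y/\la)|$, define
\[
\omega=\frac{\de^{-12}\nu_j}{\la\mu^2},\qquad B=\frac{\omega^{1/3}}{(c^2+\de^{-2}\omega^{2/5})^{1/3}}+\omega,\qquad b_j=\la B,\qquad l_i=\la\min\{\de B(y_i),\tfrac12\}.
\]
Near $y_i$, put $\tilde c=c+l_i/\la$ and $s_j=\min\{b_j,\la\tilde c\}$. We have $\omega\gtrsim\de^{-12}\la^{3/4}$ and $B(y_i)=\de^{2/3}\omega^{1/5}+\omega$. It follows that
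\begin{equation}\label{b1}
b_0\ll b_j\ls\de d,\qquad|b_j'|+\frac{b_j|n_j'|}{\nu_j}\ls\de,\qquad l_i\gtrsim\de^2\la^{23/20},\qquad\mu\tilde c\gtrsim\la^{1/4}.
\end{equation}
For the second estimate, differentiating $c$ contributes $\de^{5/3}$ to $b_j'$ and differentiating $\mu$ contributes $b_j/d$. In the first family $|n_j'|\ls L\mu$ and $b_j\mu\ls\la\mu(\omega^{1/5}+\omega)\ll\de\sigma_1$. In the second family $|n_j'|\ls T\ell$. In particular, each point lies in at most two bands.

The widths are chosen so that
\begin{equation}\label{b2}
\sqrt{\nu_j/b_j}\ls\de\,\mu\,\tilde c\,s_j/\la .
\end{equation}
This follows from $B\tilde c^2\min\{B,\tilde c\}^2\gtrsim\de^{10}\omega$. If $\omega\le1$, the latter holds because $\min\{B,\tilde c\}\gtrsim\de^2B$, $\tilde c^2\gtrsim\de^6(c^2+\de^{-2}\omega^{2/5})$ and $B^3\ge\omega/(c^2+\de^{-2}\omega^{2/5})$. If $\omega\ge1$, it holds because $B\ge\omega$ and $\tilde c\gtrsim\de$.

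\step4{Moving the radial slack into the bands}
Let $R_L(x)$ be $L$-periodic with mean zero and $R_L''=1-L\sum_ik_{b_0}(x-iL)$. Then $|R_L|\ls L^2$ and $|R_L'|\ls L$. Define $R_T$ in the same way. Put $\psi_1=\zeta_dR_L$, which straightens the bundle between the bands, and
\begin{align*}
v^1&=\psi_1\nabla\psi_0-\psi_0\nabla\psi_1+\Big(\sigma y+\partial_yG_0\,R_T-\tfrac12\zeta_d\zeta_d'R_L^2\Big)e_y\\
&\quad+\Big((\sigma-\sigma_1-G_0)R_T'+\sigma_1R_L'+\sum_jn_j\,(\Theta_{b_0}-\Theta_{b_j})(x-x_j)\Big)e_x .
\end{align*}
We can tolerate a defect of size
\[
t=\de^{-10}\la^{3/2}(d+|y|)^{-1/2}.
\]
In the ribbon $t\gtrsim\de^{-9}\la^{5/4}$, and $t\sim\de^{-10}\la^{7/6}$ for $|y|\le2d$. Write $h_j=n_jk_{b_j}(x-x_j)$. By \eqref{plus} and \eqref{base}, the defect of $S_2\oplus(v^1,\psi_1)$ has entries
\begin{align*}
D_{xx}&=\textstyle\sum_jh_j+\frac12y^2+O(t+\de y^2),\qquad D_{xy}=O\big(t+\de\sum_jh_j\big),\\
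D_{yy}&=-\psi_0-\psi_1-\partial_{yy}G_0\,R_T+\zeta_d''R_L\big(\psi_0+\tfrac12\zeta_dR_L\big).
\end{align*}
The errors in $D_{xx}$ are the following:
\begin{itemize}
\item $G-G_0=O(\la^{3/2})$ and $(1-\zeta_d)\psi_0=O(\la p)$;
\item $\psi_1+\frac12(\partial_x\psi_1)^2=O(L^2\zeta_d)$;
\item $O(T|\partial_xG_0|+L|\partial_x\psi_0|)=O(\la^{5/6}|y|+\la^{17/12})$, from the dependence of the coefficients on $x$.
\end{itemize}
The errors in $D_{xy}$ are $\psi_0\zeta_d'R_L'=O(\la pL/d)$, which is supported in $|y|\le2d$, then $\partial_{xy}G_0\,R_T=O(\la^{4/3})$, and finally the $y$-derivative of the sum in $v^1$. The last one is $O(\de\sum h_j)$, by \eqref{b1} and $|\Theta_{b_0}-\Theta_{b_j}|\ls b_jk_{b_j}$.

Now let $\chi=(1-\zeta(x/r_*))\zeta(y/P)$ and $S_3=S_2\oplus(\chi v^1,\chi\psi_1)$. Define
\[
H_j=\chi h_j,\qquad\phi^2=\sum_jH_j+\tfrac12\chi y^2+(1-\chi)\sigma,
\]
so that $\phi^2=\sigma$ outside the ribbons. We have $|v^1|+|\nabla\psi_1|^2\ls\la$. Where $\partial_y\chi\ne0$, we have $\psi_1=0$ and $|v^1\cdot e_x|\ls\sigma T$. So \eqref{cut} gives
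\begin{equation}\label{S3}
D(S_3)=\phi^2I-\Big(H_0+\sum_jH_j\Big)e_y^{\otimes2}+O(\de^{1/2}\phi^2+t).
\end{equation}
Here $H_0=\frac12\chi y^2+(1-\chi)(\sigma-\psi_0)-D_{yy}(S_3)$ near the ribbon, and it is supported in the ribbon.

Put $\phi_0^2=y^2+(1-\chi)\sigma$, which is $\ls\phi^2$ in the ribbon, and $\bar H=\phi_0^2+\la(1+\mu^2/x^2)$. The formula for $D_{yy}$ and \eqref{cut} give
\begin{equation}\label{H0}
|\nabla^iH_0|\ls\la^{-i}\bar H\quad(i\le2),\qquad|\partial_xH_0|\ls\frac{\phi_0^2}T+\frac\la L+\frac{\la\mu^2}{x^2T}.
\end{equation}
Since $\mu\gtrsim p$ and $\mu/x^2\ls\la^{-1/4}$ in the ribbon, we also have $\bar H/\mu\ls\la^{5/12}$ and $\bar H^2/\mu^2\ls\la^{1/6}\phi_0^2+\la^{3/2}$.

\step5{Creating the missing azimuthal slack}
We use the term $\psi\nabla^2\xi$ in \eqref{plus}; in effect we flatten the wrinkles slightly. Let $H$ be one of the $H_j$, with the widths $l_i$ of Step 3, or let $H=H_0$ and $l_i=\la/2$.

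Let $\pi_i$ be a smooth probability density at scale $l_i$, supported in $l_i\le y-y_i\le2l_i$. With $\zeta_i=\zeta((y-y_i)/l_i)$, put
\[
\tilde H=H\Big(1-\sum_i\zeta_i\Big)+\sum_i\pi_i\int H\zeta_i\,dy,\qquad\psi^H=\frac{\tilde H}{\partial_{yy}\psi_0},\qquad v^H=e_y\int_{-\infty}^y(\tilde H-H).
\]
We have $\partial_{yy}\psi_0=-2\mu\la^{-1}(\cos(y/\la)+O(\la^{1/3}))$. By \eqref{b1}, it follows that $|\partial_{yy}\psi_0|\sim\mu\tilde c/\la$ on the support of $\tilde H$. The field $v^H$ is supported within distance $2l_i$ of the lines $y_i$, and
\[
-e(v^H)+\psi^H\partial_{yy}\psi_0\,e_y^{\otimes2}=H\,e_y^{\otimes2}-\partial_xv^H_y\;e_x\odot e_y .
\]
Let $S_4$ be $S_3$ perturbed by the sum of all the $(v^H,\psi^H)$. Three kinds of errors appear: the shear $\partial_xv^H_y$, the term $|\nabla\psi^H|^2$, and the product of $\psi^H$ with
\[
\Xi=\nabla^2\xi_3-\partial_{yy}\psi_0\,e_y^{\otimes2}.
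\]
We have $|\Xi|\ls\la^{-1/6}$, except within distance $b_0$ of the points of $L\mathbb N$. There $|\Xi|\ls\chi\la^{-2/3}+\la^{-1/6}$ and $\phi^2\gtrsim\chi\la^{1/2}$.

For $H=H_j$ we have $|\nabla^iH_j|\ls H_js_j^{-i}$ for $i\le2$. By \eqref{b1}, $H_j$ varies by a bounded factor over $|y-y_i|\le2l_i$. The shear is therefore $\ls l_iH_j/b_j\ls\de H_j$. By \eqref{b2},
\begin{equation}\label{psij}
|\psi^{H_j}|\ls\frac{\la H_j}{\mu\tilde c},\qquad\frac{|\psi^{H_j}|}\la+|\nabla\psi^{H_j}|\ls\de\sqrt{H_j},\qquad|\nabla^2\psi^{H_j}|\ls\frac\mu\la .
\end{equation}
Finally, $|\psi^{H_j}\Xi|\ls\la^{1/12}H_j$ by \eqref{b1}.

For $H=H_0$, estimate \eqref{H0} gives
\begin{equation}\label{psi0}
\la^{i-1}|\nabla^i\psi^{H_0}|\ls\bar H/\mu\ls\la^{5/12}\qquad(i\le2).
\end{equation}
The shear is $\ls\la|\partial_xH_0|\ls\de\phi^2+t$, since $\la^2\mu^2/(x^2T)$ is $O(\la^{7/6})$ for $|y|\le d$ and $O(\la^{3/2})$ otherwise. The quadratic term is $\ls\de\phi^2+t$. The last error is $|\psi^{H_0}\Xi|\ls\la^{5/4}+\chi\la^{3/4}1_{\{\phi^2\gtrsim\chi\la^{1/2}\}}\ls t+\de\phi^2$.

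Together with \eqref{S3}, these estimates give
\begin{equation}\label{S4}
D(S_4)=\phi^2I+O(\de^{1/2}\phi^2+t),\qquad|\nabla^2\xi_4|\ls\frac{\mu+\ell}\la .
\end{equation}

\step6{Crumpling}
Put
\[
\kappa=\de^{-1}\frac{\mu+\ell}\la,\qquad a=\frac\phi\kappa,\qquad A=\{\la\le r\le\tfrac32\}\cap\{\phi^2\ge\de^{-1}t\}.
\]
By \eqref{b2}, $\phi\ls\de^{-1/2}(\mu+\ell)$, so $a\ll\la$. The same estimate gives $aH_j/s_j\ls\de\phi^2$, and hence $a|\nabla\phi^2|\ll\phi^2$. The functions $\kappa$ and $t$ vary on the longer scale $d$. By \eqref{S4}, the pair $S_4$ is $1$-slack on $A$. Apply Proposition \ref{flex} with a small $\alpha$, and let $S_5=S_4\oplus(v,\psi)$ be the result.

Let $\mathcal U$ be the union, over all sectors, of the sets $\{x\le2r_*\}$, $\{|y|\ge d\}$ and $\{|x-x_j|\le2b_j\}$. Outside $\mathcal U$ we have $\phi^2=\frac12y^2<t$. So $\mathcal U$ contains $A^+$, and it also contains the supports of the $\psi^{H_j}$. We claim that
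\begin{equation}\label{cost}
\int_{\mathcal U}(\mu+\ell)^2\ls\de^{-C}\la^{2/3}.
\end{equation}
The term $\ell^2$ is harmless. For $\mu^2$, the first set contributes $r_*^4$ and the second contributes $p^2P/\ell$. Both are $\ls\de^{-C}\la^{2/3}$.

Since $c^{-2/3}$ has bounded mean, the part of a band in $|y|\le d$ contributes
\[
\int_{|y|\le d}\mu^2b_j\,dy\ls\la\int_{|y|\le d}\mu^2\big(\omega^{1/3}c^{-2/3}+\omega\big)dy\ls\de^{-C}\la d\,\la^{-2/9}(\nu_j/\la)^{1/3}.
\]
Up to powers of $\de$, this is $\la^{19/12}$ in the first family and $\la^{3/2}$ in the second. The numbers of bands in the two families are $\ls(L\ell)^{-1}\sim\la^{-11/12}$ and $\ls(T\ell)^{-1}\sim\la^{-5/6}$. This proves \eqref{cost}.

\step7{The energy}
We estimate $\mathcal Z$ for the restriction of $S_5$ to the unit disc $B_1$. The set $B_1\setminus A$ consists of the disc $r<\la$, where $\phi^2=\sigma$, and a part of the ribbons, where $\phi^2<\de^{-1}t$. By \eqref{flexest}, \eqref{S4} and \eqref{cost},
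\begin{equation}\label{stretch}
\int_{B_1}|D(S_5)|^2+h^2\int_{B_1\cap A^+}|\nabla^2\xi_5|^2\ls\de^{-C}\big(h^{-\alpha}\tau\la^{2/3}+\la^3/\ell\big)\ls\de^{-C}h^{-\alpha}\tau\la^{2/3}.
\end{equation}
In the last step we used $\la^2\ls\tau$.

The function $w$ is the sum of $\psi_0$, $\chi\psi_1$, the $\psi^H$ and $\psi$, and it vanishes for $r<\la/2$. So the term of $\mathcal Z$ containing $\varsigma'+2\tau$ is zero. Apart from an $O(h^2)$ from the curvature of the sphere, the remaining terms are quadratic in $w$. We bound them for each summand.

For $\psi_0$, the polar and Cartesian directions differ by at most $\ell$, and $\la/d$ and $\la/r$ are $\ls\ell$. By \eqref{mu}, each of $\sm$, $w_r$, $\la w_{rr}$ and $\la w_{r\theta}/r$ is $O(\ell\mu)$. The contribution is $\ls\tau\ell^2\int\mu^2/r\ls\tau\la^{2/3}$.

Any other summand $f$ contributes at most $C\tau\int\mathcal W(f)$, where
\[
\mathcal W(f)=\la^{-2}f^2+r^{-1}|\nabla f|^2+\la^2|\nabla^2f|^2 .
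\]
\begin{itemize}
\item For $\chi\psi_1$ we have $\mathcal W\ls L^4/\la^2=\la^{1/3}$, on a set of area $\ls d/\ell\sim\la^{1/3}$.
\item For $\psi^{H_0}$ we have $\mathcal W\ls\la^{5/6}/r$, by \eqref{psi0}.
\item For $\psi^{H_j}$ and $\psi$, the first two terms of $\mathcal W$ are $\ls\phi^2/r$, by \eqref{psij} and \eqref{size}. Moreover $\int\phi^2/r\ls\sigma$, because $\sum_jH_j$ has mean $\ls\sigma$ over radial intervals of length $T$. The third term is controlled by \eqref{psij}, \eqref{cost} and \eqref{stretch}.
\end{itemize}
Altogether,
\[
\mathcal Z\ls\de^{-C}h^{-\alpha}\tau\la^{2/3},
\]
where the exponent $C$ is absolute. Since $\gamma$ and $\alpha$ can be taken arbitrarily small, Lemma \ref{ident} gives $\inf_XE_h-\frac\tau6\le h^{(4-\beta)/3-\ep}$ for every $\ep>0$ and small $h$. This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{all}. \qed

\end{document}
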